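# ON GLOBAL SOLUTIONS OF THE HEAVENLY EQUATIONS AND THEIR GENERALIZATIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every finite jet of a metric given by the first or second heavenly equation is realized by an explicit real-analytic solution on a torus. The $2n$-dimensional first heavenly equation has periodic solutions with holonomy $SL(n,\mathbb R)$. For $n\ge3$ the $2n$-dimensional second heavenly equation has a solution with the largest possible holonomy on the cotangent bundle of every $n$-manifold. To prove this we show that in dimension $n\ge 3$ a 2-tensor is globally the Ricci tensor of a torsion-free connection if and only if its skew part is exact.

## 1. Method of solution

Dryuma [1] finds particular solutions of the heavenly equations by replacing one independent variable with a parameter. We use an arbitrary number $N$ of parameters and control the solution globally.

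Below, $x,y\in\mathbb R^n$, $\theta_{xy}$ is the matrix $(\partial^2\theta/\partial x^i\partial y^j)$, $\theta_{yx}$ is its transpose, and $E_{ij}$ are the matrix units. "Periodic" means $2\pi$-periodic in each variable.

Take smooth functions $f_1,\dots,f_N$ of one variable and a constant symmetric matrix $C$. Define a function $F(u)$ parametrically by
$$t_a=f_a'(s_a),\qquad u=s-Ct,\qquad F=\sum_a f_a(s_a)-\tfrac12\,t^TCt. \tag{1}$$
Put $H=\operatorname{diag}(f_a''(s_a))$ and suppose that
$$\|C\|\,\max_a\,\sup|f_a''|<1. \tag{2}$$
Then $s\mapsto u+Ct(s)$ is a contraction and $I-CH$ is invertible. So $F$ is defined and smooth on all of $\mathbb R^N$. It is analytic if the $f_a$ are analytic, and periodic if they are periodic.

We have $dF=t^Tdu$ and $dt=H(du+C\,dt)$. Hence the Hessian $G$ of $F$, being symmetric, satisfies $G=H(I+CG)=(I+GC)H$. A diagonal matrix $\Lambda$ commutes with $H$, so $(I+GC)\Lambda G=G\Lambda(I+CG)$. That is,
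$$G\Lambda-\Lambda G+G(\Lambda C-C\Lambda)G=0. \tag{3}$$

In Sections 1–3, $n$ is even and $J$ is the standard symplectic $n\times n$ matrix. Choose distinct numbers $\lambda_a$ and vectors $\kappa_a\in\mathbb R^n$, and set
$$\psi(x,y)=F(u),\qquad u_a=\kappa_a\cdot(x+\lambda_ay). \tag{4}$$
Let $X$ be the matrix with rows $\kappa_a$, let $\Lambda=\operatorname{diag}(\lambda_a)$, and let $\Omega=XJX^T$. Then
$$\psi_{xx}=X^TGX,\qquad \psi_{xy}=X^TG\Lambda X. \tag{5}$$

Local solutions with functional parameters have been obtained from hydrodynamic reductions [2], partner symmetries [3] and Riemann–Hilbert problems [4]. The construction closest to (1) is the self-dual perturbiner [5], which Miller [6] writes as a sum over trees. Formula (1) is a resummed version of that sum. What Sections 2 and 3 add is that it gives regular solutions on compact manifolds and that these exhaust all finite jets.

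In Sections 4–6 waves are combined in other ways. The Dunajski system, which [1] also considers, is not treated here.

## 2. The first heavenly equation

Consider the equation and the metric
$$\theta_{xy}J\theta_{yx}=J,\qquad ds^2=2\,\theta_{x^iy^j}\,dx^idy^j. \tag{6}$$
For $n=2$ this is Plebański's first equation $\det\theta_{xy}=1$ [7]. For larger even $n$ it is the hyper-Kähler extension [8] of that equation, in neutral signature.

Write $\Theta=\theta_{xy}$. For any metric of this form, the distributions spanned by the $\partial_{x^k}$ and by the $\partial_{y^k}$ are parallel and dual to each other. In the frame $\partial_{x^k}$ the connection form and the curvature matrices are
$$\varpi=(\partial_{x^i}\Theta)\Theta^{-1}dx^i,\qquad \mathcal R_{ij}=\partial_{y^j}\big((\partial_{x^i}\Theta)\Theta^{-1}\big). \tag{7}$$
If $\det\Theta=1$, the metric is Ricci-flat and its holonomy lies in $SL(n,\mathbb R)$. Under (6) it lies in the group $Sp(n,\mathbb R)$ of symplectic $n\times n$ matrices. The same holds for the full holonomy group on the torus $T^{2n}$ when $\Theta$ is periodic, because the frame is global.

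We may make a linear symplectic change of $y$, and drop terms that depend on $x$ alone or on $y$ alone. This brings any germ of a solution to the form $\theta=x^TJy+\psi$, where $\psi$ has zero 2-jet at the origin. Equation (6) becomes
$$\psi_{xy}-\psi_{yx}+\psi_{xy}J\psi_{yx}=0. \tag{8}$$
For the function (4), the left side is $X^T(G\Lambda-\Lambda G+G\Lambda\Omega\Lambda G)X$. By (3) it vanishes for all $f_a$ if
$$C_{ab}=\frac{\lambda_a\lambda_b\,\Omega_{ab}}{\lambda_a-\lambda_b}\quad(a\ne b),\qquad C_{aa}=0. \tag{9}$$

We now show that these solutions have arbitrary jets. Fix $r\ge3$ and take
$$N=(r+1)^n,\qquad \lambda_a=a,\qquad \kappa_a=\big(1,\,a^{r+1},\,a^{(r+1)^2},\dots,a^{(r+1)^{n-1}}\big). \tag{10}$$

*The linear equation.* Let $q$ be a homogeneous polynomial of degree $d\le r$ with $q_{xy}=q_{yx}$. This equation allows an $x$-index to be exchanged with a $y$-index. So a derivative $\partial_x^\alpha\partial_y^\beta q$ of order $d$ depends only on $\gamma=\alpha+\beta$ and $l=|\beta|$. The same derivative of $u_a^d$ equals $d!\,a^e$, where
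$$e=l+\gamma_2(r+1)+\dots+\gamma_n(r+1)^{n-1}.$$
Different pairs $(l,\gamma)$ give different $e\in\{0,\dots,N-1\}$. The Vandermonde matrix $(a^e)$ is invertible, so $q$ is a linear combination of the $u_a^d$.

*The nonlinear equation.* Let $\psi^0$ be a solution germ of (8) with zero 2-jet. Take
$$f_a(s)=\sum_{d=3}^rc_{a,d}\,s^d+O(s^{r+1}).$$
Near the origin, (1) and (4) define a solution $\psi$ whether or not (2) holds. We have $t_a=f_a'(u_a+(Ct)_a)$ and $t=O(|u|^2)$. Hence the part of $F$ of degree $d$ is $\sum_ac_{a,d}u_a^d$ plus a polynomial determined by the coefficients of lower order.

Suppose that $\psi$ and $\psi^0$ agree below degree $d$, as they do for $d=3$. In degree $d-2$, the quadratic term of (8) involves only parts of degree less than $d$. So the difference $q$ of their parts of degree $d$ satisfies $q_{xy}=q_{yx}$, and it can be removed by changing the $c_{a,d}$. By induction the $r$-jets can be made equal.

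*Periodicity.* Let $T_d$ be a trigonometric polynomial with $T_d(s)=s^d+O(s^{r+1})$. One is obtained by truncating the series of $(\arcsin v)^d$ and putting $v=\sin s$. For a large integer $m$ set
$$f_a(s)=\sum_{d=3}^rc_{a,d}\,m^{-d}\,T_d(ms).$$
These functions have the required Taylor coefficients, and $\sup|f_a''|=O(1/m)$. Thus (2) holds. The $u_a$ have integer coefficients, so $\psi$ is periodic.

*Holonomy.* Take $r=4$ and $c_{a,3}=0$. By the linear step with $y=0$, we can choose the $c_{a,4}$ so that
$$\sum_ac_{a,4}\lambda_a^2(\kappa_a\cdot x)^4=|x|^4.$$
At the origin, (7) gives $\mathcal R_{ij}=S_{ij}J^{-1}$, where $S_{ij}$ is the Hessian of $\partial_i\partial_j|x|^4=8x^ix^j+4\delta_{ij}|x|^2$. These Hessians span all symmetric matrices, so the $\mathcal R_{ij}$ span $\mathfrak{sp}(n,\mathbb R)$. We have proved the following.

**Theorem 1.** *Let $n$ be even and $r\ge3$. For every smooth solution germ of (8) with zero 2-jet there is a real-analytic periodic solution on $\mathbb R^{2n}$ with the same $r$-jet. It is given by (1), (4), (9), (10) with trigonometric polynomials $f_a$. Among the resulting metrics on $T^{2n}$ there are metrics with holonomy exactly $Sp(n,\mathbb R)$. In dimension four this group is $SL(2,\mathbb R)$.*

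The compact four-dimensional examples constructed in [9, 10, 11] carry parallel null vector fields. A metric with holonomy $SL(2,\mathbb R)$ has none.

The method also applies to the real form $y=\bar x$. Let $\mathbb C^2/\Gamma$ be any complex torus. The dual lattice spans the dual space, so there are complex linear coordinates $z^1,z^2$ for which $u_a=z^a+\bar z^a$ maps $\Gamma$ into $2\pi\mathbb Z$.

Take $N=2$, $C_{12}=\frac12$, $C_{aa}=0$ and $f_a=\varepsilon\sin^4s$ with $\varepsilon\ne0$ small. Identity (3) with $\Lambda=\operatorname{diag}(1,0)$ reads $\det G=2G_{12}$. Therefore $\theta=z^1\bar z^2+z^2\bar z^1+F(u_1,u_2)$ satisfies
$$\det\theta_{z\bar z}=G_{11}G_{22}-(1+G_{12})^2=-1.$$
At the origin, (7) gives the curvature matrices $24\varepsilon E_{12}$ and $24\varepsilon E_{21}$, which generate $\mathfrak{sl}(2,\mathbb C)$.

So *every complex 2-torus carries a Ricci-flat neutral Kähler metric with holonomy $SU(1,1)$*. In [12, §3] it is recorded as unknown whether nontrivial solutions exist when the torus is not a product of elliptic curves.

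## 3. The second heavenly equation

The second equation and its metric are
$$\theta_{xy}-\theta_{yx}+\theta_{xx}J\theta_{xx}=0,\qquad ds^2=dx^TJ\,dy-dy^T\theta_{xx}\,dy. \tag{11}$$
For $n=2$ and $(x^1,x^2,y^1,y^2)=(x,y,-z,w)$ these are the equation and the metric of [1, §3].

Let $q$ be the Taylor polynomial of degree two of a solution, and let $S=q_{xx}$. Write $\theta=q+\psi(x-JSy,\,y)$. Substitution shows that $\psi$ solves (11) and defines the same metric in the new coordinates. So we may again assume that the 2-jet is zero.

For the function (4), the left side of (11) is $X^T(G\Lambda-\Lambda G+G\Omega G)X$. By (3) it vanishes if
$$C_{ab}=\frac{\Omega_{ab}}{\lambda_a-\lambda_b}\quad(a\neq b),\qquad C_{aa}=0. \tag{12}$$
For $n=2$ these are the edge weights of the trees in [6].

Equation (11) has the same linear part as (8), and its remaining term is again quadratic in the second derivatives. The induction and the choice of the $f_a$ in Section 2 used nothing else about the equation. This gives the second result.

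**Theorem 2.** *Let $n$ be even and $r\ge3$. For every smooth solution germ of (11) with zero 2-jet there is a real-analytic periodic solution with the same $r$-jet. It is given by (1), (4), (10), (12) with trigonometric polynomials $f_a$.*

Thus the curvature and any finite number of its covariant derivatives, at any point of any metric (6) or (11), also occur on an explicit compact analytic example.

## 4. Six- and higher-dimensional generalization of the first heavenly equation

Now let $n\ge3$ be arbitrary, and consider
$$\det\theta_{xy}=1,\qquad ds^2=2\,\theta_{x^iy^j}\,dx^idy^j. \tag{13}$$
The case $n=3$ is the six-dimensional equation of [1, §5]. The solutions of Section 2 exist only for even $n$, and their holonomy is symplectic. To reach $SL(n,\mathbb R)$ we add pp-waves with disjoint supports. The idea is that of the Mikado flows for the Euler equations [13].

Choose pairwise disjoint closed arcs $U_1,\dots,U_n$ of the circle. Let $g_i$ be any smooth periodic function of the $n$ variables $x^i$ and $y^j$ ($j\ne i$) that vanishes unless all these $y^j$ lie in $U_i$. Put
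$$\theta=\sum_ix^iy^i+\sum_ig_i. \tag{14}$$

For $i\ne j$ there is a third index $k$, and $y^k$ cannot lie in both $U_i$ and $U_j$. So the supports of the $g_i$ are disjoint. Near any point we therefore have, for a single index $i$,
$$\Theta=I+L,\qquad L=\sum_{j\ne i}(\partial_{x^i}\partial_{y^j}g_i)\,E_{ij}.$$
Since $E_{ij}E_{ik}=0$ for $j\ne i$, the matrix $L$ is nilpotent and $\det\Theta=1$. Formula (7) gives
$$\mathcal R_{ik}=\sum_{j\ne i}(\partial_{x^i}^2\partial_{y^j}\partial_{y^k}g_i)\,E_{ij}.$$

Suppose that for each $i$ the matrix $(\partial_{x^i}^2\partial_{y^j}\partial_{y^k}g_i)_{j,k\ne i}$ is invertible at some point with $x=0$. An example is
$$g_i=\cos x^i\prod_{j\ne i}\beta_i(y^j),$$
where $\beta_i$ is supported in $U_i$ and has a nondegenerate positive maximum. At such a point the curvature matrices span all $E_{ij}$ with $j\neq i$.

The form $\varpi$ contains no $dy$, so parallel transport within the torus $x=0$ is the identity in our frame. Hence all the $E_{ij}$ with $i\ne j$ belong to the holonomy algebra at the origin. They generate $\mathfrak{sl}(n,\mathbb R)$.

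**Theorem 3.** *For every $n\ge3$, formula (14) gives smooth Ricci-flat metrics (13) on $T^{2n}$ that depend on $n$ functions of $n$ variables. Under the invertibility condition above, their holonomy is exactly $SL(n,\mathbb R)$.*

Unlike the solutions of Theorem 1, these are not analytic.

## 5. Six- and higher-dimensional generalization of the second heavenly equation

In [1, §§6, 7] the second heavenly equation is generalized, for $n=3$ and $n=4$, to the condition that a metric
$$ds^2=2\,dx^idp_i+b_{ij}(x,p)\,dx^idx^j,\qquad \frac{\partial b_{ij}}{\partial p_j}=0, \tag{15}$$
be Ricci-flat. These are the neutral metrics with a parallel pure spinor, whose local theory is given by Bryant [14]. The distribution spanned by the $\partial_{p_i}$ and the form $dx^1\wedge\dots\wedge dx^n$ are parallel. So the restricted holonomy lies in $SL(n,\mathbb R)\ltimes\Lambda^2\mathbb R^n$.

Let $\nabla$ be a torsion-free connection on an $n$-manifold $M$. The choice $b_{ij}=-2p_k\Gamma^k_{ij}$ defines a metric on all of $T^*M$, called the Riemann extension. Its Ricci tensor is the pull-back of $R_{ij}+R_{ji}$, where $R_{ij}$ is the Ricci tensor of $\nabla$ [15].

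Suppose that $\nabla$ preserves a positive density. In coordinates where this density is $|dx|$ we have $\Gamma^k_{kj}=0$, which is the constraint in (15). The generalized heavenly equation becomes
$$\partial_k\Gamma^k_{ij}-\Gamma^k_{il}\Gamma^l_{jk}=0. \tag{16}$$
A case of this system with $n=3$ is written out in [1, §6], but no solution of it is given there.

Here is an explicit family for every $n\ge3$. Take indices modulo $n$, without summation, and let the only nonzero symbols be
$$\Gamma^{i+1}_{ii}=\varphi_i(x),\qquad \partial_{i+1}\varphi_i=0. \tag{17}$$
The first term of (16) vanishes. The second is $\varphi_i\varphi_j\operatorname{tr}(E_{i+1,i}E_{j+1,j})$, which is zero because $n\ge3$.

For $\varphi_i=x^{i-1}$ the curvature at the origin is
$$R(\partial_{i-1},\partial_i)=E_{i+1,i}, \tag{18}$$
and these $n$ matrices generate $\mathfrak{sl}(n,\mathbb R)$.

## 6. Generalization to an arbitrary base manifold

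We now solve (16) globally, with an arbitrary right side. The existence results that we know for connections with prescribed Ricci tensor are local [16, 17, 18]. In particular, Opozda and Mikulski [18] show that an analytic 2-tensor is locally the Ricci tensor of a torsion-free connection exactly when its skew part is closed. They also note that exactness is necessary globally.

Call a tensor $A^k_{ij}$ *admissible* if $A^k_{ij}=A^k_{ji}$ and $A^k_{kj}=0$. For such a tensor, $\nabla+A$ is torsion-free and preserves the same densities as $\nabla$. Its Ricci tensor is
$$\operatorname{Ric}(\nabla+A)=\operatorname{Ric}(\nabla)+DA-Q(A,A), \tag{19}$$
where
$$(DA)_{ij}=\nabla_kA^k_{ij},\qquad Q(A,B)_{ij}=\tfrac12\big(A^k_{il}B^l_{jk}+B^k_{il}A^l_{jk}\big).$$

**Theorem 4.** *Let $M$ be a connected manifold without boundary, compact or not, of dimension $n\ge3$. Let $\nabla$ be a smooth torsion-free connection and $h$ a smooth covariant 2-tensor such that $\rho=\operatorname{Ric}(\nabla)-h$ is symmetric. Then there is a smooth admissible $A$ with*
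$$\operatorname{Ric}(\nabla+A)=h\quad\text{on }M.$$
*If $\rho$ vanishes near a compact set $K$, then for any given $k$ the tensor $A$ can be chosen arbitrarily small in $C^k(K)$.*

*Proof.* We cancel $\rho$ by the mean value of $Q$ on rapid oscillations, as in Nash's method [19]. The remainder is then removed by a fixed point argument.

In Steps 1–4, $M$ is compact. The set $K$ may be empty. If $K=M$ we take $A=0$. Otherwise we fix a compact neighbourhood $K'\ne M$ of $K$ near which $\rho=0$.

*Step 1. The linear operator.* The adjoint $D^*$ acts on symmetric tensor densities $\sigma^{ij}$. The equation $D^*\sigma=0$ says that
$$\nabla_k\sigma^{ij}=\delta^i_kv^j+\delta^j_kv^i \tag{20}$$
for some $v$. This is the metrisability equation of [20].

The symbol of $D^*$ is injective. Indeed, let $\xi\ne0$ and $\xi_k\sigma^{ij}=\delta^i_kv^j+\delta^j_kv^i$. Contraction with a nonzero vector $Y^k$ in $\ker\xi$ gives $Y^iv^j+Y^jv^i=0$, so $v=0$ and $\sigma=0$. We identify the bundles with their duals by an auxiliary Riemannian metric. Then $DD^*$ is elliptic, and $\ker D^*$ has a finite basis of smooth sections $\sigma_\mu$.

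A solution of (20) that vanishes on a nonempty open set $U$ vanishes everywhere. To see this, let $\alpha$ be a covector that is parallel along a geodesic and annihilates its velocity. By (20), $\sigma(\alpha,\alpha)$ is parallel along this geodesic. Now let $x$ lie in a convex neighbourhood that meets $U$. The initial velocities of geodesics from $x$ into $U$ fill an open set. So $\sigma_x(\alpha,\alpha)=0$ for an open set of covectors $\alpha$, and $\sigma_x=0$. The claim follows because $M$ is connected.

Consequently the $\sigma_\mu$ are linearly independent on $M\setminus K'$. Choose smooth symmetric tensors $z_\mu$, supported in $M\setminus K'$, with $\int\sigma_\mu\cdot z_{\mu'}=\delta_{\mu\mu'}$. Let $Z$ be their span, and put
$$\Pi\tau=\sum_\mu\Big(\int\sigma_\mu\cdot\tau\Big)z_\mu,\qquad P=D^*(DD^*)^{-1}(1-\Pi),$$
where $(DD^*)^{-1}$ is the Green operator. Since $(1-\Pi)\tau$ is orthogonal to $\ker D^*$, we have
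$$DP=1-\Pi. \tag{21}$$

The operator $P$ is pseudodifferential of order $-1$, and its values are admissible. It maps $L^{2n}$ boundedly to $W^{1,2n}\subset C^{1/2}$, and hence compactly to $C^0$. It also maps each Hölder space $C^{j+1/2}$ to $C^{j+3/2}$.

*Step 2. The oscillations.* Cover the supports of $\rho$ and of the $z_\mu$ by finitely many charts in $M\setminus K'$. Choose cut-off functions in these charts whose squares add up to $1$ on those supports. In each chart the squares of the differentials of $x^i+x^j$, $i\le j$, form a basis of the symmetric tensors. So for $c\in Z$ there is a finite decomposition
$$\rho+c=\sum_\nu\chi_\nu^2\,\tau_\nu\,(d\phi_\nu)^2.$$
Here $\chi_\nu$ is one of the cut-offs and $\phi_\nu$ is a nonzero linear function in its chart. The coefficient $\tau_\nu$ is smooth and depends affinely on $c$. After multiplying the $\phi_\nu$ by rapidly increasing constants, we may assume that $d\phi_\nu\ne\pm d\phi_{\nu'}$ on $\operatorname{supp}\chi_\nu\cap\operatorname{supp}\chi_{\nu'}$ whenever $\nu\ne\nu'$.

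For each $\nu$ take linear coordinates whose first member is $\phi_\nu$. Let $a_\nu$ be the admissible tensor whose only nonzero components in these coordinates are
$$a^2_{13}=a^2_{31}=\chi_\nu,\qquad a^3_{12}=a^3_{21}=\chi_\nu\tau_\nu.$$
This is where $n\ge3$ is needed. For $i=1,2,3$ the matrices $(a^k_{il})_{k,l}$ are
$$\chi_\nu(E_{23}+\tau_\nu E_{32}),\qquad \chi_\nu\tau_\nu E_{31},\qquad \chi_\nu E_{21}.$$
Taking traces of their products, we get
$$Q(a_\nu,a_\nu)=2\chi_\nu^2\tau_\nu(d\phi_\nu)^2,$$
with no restriction on the sign of $\tau_\nu$. Also $a^1_{ij}=0$, so $D(a_\nu\cos\omega\phi_\nu)=(Da_\nu)\cos\omega\phi_\nu$ for every $\omega$.

Set $W=\sum_\nu a_\nu\cos\omega\phi_\nu$. Expanding the products of cosines gives
$$Q(W,W)-DW=\rho+c+\mathcal E. \tag{22}$$
The error $\mathcal E$ is a finite sum of terms $e\cos\omega\phi$. Each amplitude $e$ is smooth, polynomial in $c$ and independent of $\omega$. Each phase $\phi$ is one of $\phi_\nu$, $2\phi_\nu$, $\phi_\nu\pm\phi_{\nu'}$. Its differential is nonzero on a fixed compact set containing $\operatorname{supp}e$.

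*Step 3. The exact solution.* Put $A=W+B$ with $B$ admissible. By (19) and (22),
$$\operatorname{Ric}(\nabla+A)-h=DB-c-\mathcal N,\qquad \mathcal N=\mathcal E+2Q(W,B)+Q(B,B).$$
By (21) it is enough to solve
$$B=P\mathcal N,\qquad c=-\Pi\mathcal N. \tag{23}$$

For $\|B\|_{C^0}\le1$ and $|c|\le1$, the tensor $\mathcal N$ is bounded in $C^0$ independently of $\omega$. So $\|P\mathcal N\|_{C^{1/2}}\le R_0$ for a constant $R_0$. For $0<\varepsilon\le1$ consider
$$\mathcal S=\{(B,c):\ \|B\|_{C^0}\le\varepsilon,\ \ |c|\le\varepsilon,\ \ \|B\|_{C^{1/2}}\le R_0\}.$$
This is a compact convex subset of $C^0\times Z$. We show that the continuous map $(B,c)\mapsto(P\mathcal N,-\Pi\mathcal N)$ preserves it.

The contribution of $Q(B,B)$ is $O(\varepsilon^2)$ in $C^0\times Z$. Fix $\varepsilon$ so small that it is at most $\varepsilon/2$.

The remaining part $\mathcal E+2Q(W,B)$ is a sum of terms $e\cos\omega\phi$, with phases as in Step 2. As $(B,c)$ runs over $\mathcal S$, their amplitudes run over a compact subset of $C^0$. By the Riemann–Lebesgue lemma each term tends weakly to zero in $L^{2n}$ as $\omega\to\infty$. The operators $P:L^{2n}\to C^0$ and $\Pi$ are compact, so the images tend to zero in norm. The convergence is uniform on $\mathcal S$ because the set of amplitudes is compact. For large $\omega$ this contribution is therefore also at most $\varepsilon/2$.

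Schauder's fixed point theorem now gives a solution of (23) in $\mathcal S$.

*Step 4. Smoothness and smallness.* The tensor $\mathcal N$ contains no derivatives of $B$. So $B\in C^{j+1/2}$ implies $\mathcal N\in C^{j+1/2}$, and then $B=P\mathcal N\in C^{j+3/2}$. Thus $B$ is smooth.

On $K'$ we have $W=0$ and $\mathcal E=0$, so $A=B$ and $\mathcal N=Q(B,B)$ there. For open sets $U'\Subset U$, the pseudolocality of $P$ gives
$$\|P\mathcal N\|_{C^{j+3/2}(U')}\le \mathrm{const}\,\big(\|\mathcal N\|_{C^{j+1/2}(U)}+\|\mathcal N\|_{C^0(M)}\big).$$
Apply this on shrinking neighbourhoods of $K$ in $K'$, starting from $\|B\|_{C^{1/2}}\le R_0$. It bounds $B$ in $C^{k+1}$ near $K$, independently of $\varepsilon$ and $\omega$. Since $\|B\|_{C^0}\le\varepsilon$, interpolation shows that $\|A\|_{C^k(K)}\to0$ as $\varepsilon\to0$.

*Step 5. Noncompact $M$.* Put $M_0=K$ and $\nabla_0=\nabla$. Exhaust $M$ by compact connected domains $M_1,M_2,\dots$ with smooth boundary, such that $M_j\subset\operatorname{int}M_{j+1}$ for all $j\ge0$.

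Suppose that $\nabla_j-\nabla$ is admissible and that $\operatorname{Ric}(\nabla_j)=h$ near $M_j$. Extend $\nabla_j$ and the symmetric tensor $\operatorname{Ric}(\nabla_j)-h$ from a neighbourhood of $M_{j+1}$ to the double of $M_{j+2}$. Apply the compact case there, with $M_j$ in place of $K$. Then cut off the correction outside a neighbourhood of $M_{j+1}$.

This gives a connection $\nabla_{j+1}$ on $M$ with Ricci tensor $h$ near $M_{j+1}$. Given $\delta>0$, we can arrange that $\|\nabla_{j+1}-\nabla_j\|_{C^{k+j}(M_j)}<2^{-j-1}\delta$. The sequence then converges with all derivatives on compact sets, and its limit is the required connection. $\square$

**Theorem 5.** *Let $M$ be a connected manifold without boundary of dimension $n\ge3$.*

*(a) A smooth covariant 2-tensor on $M$ is the Ricci tensor of a torsion-free connection if and only if its skew part is exact.*

*(b) Every smooth positive density on $M$ is preserved by a Ricci-flat torsion-free connection with restricted holonomy $SL(n,\mathbb R)$.*

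*(c) The Riemann extension of this connection solves the generalized second heavenly equation on all of $T^*M$. Its restricted holonomy is the full group $SL(n,\mathbb R)\ltimes\Lambda^2\mathbb R^n$.*

*Proof.* (a) Write a torsion-free connection as a Levi-Civita connection plus a tensor $T$, and put $\upsilon_j=T^k_{kj}$. Then
$$R_{ij}-R_{ji}=\partial_j\upsilon_i-\partial_i\upsilon_j,$$
so the skew part is exact. Every 1-form $\upsilon$ occurs, with $T^k_{ij}=(\delta^k_i\upsilon_j+\delta^k_j\upsilon_i)/(n+1)$. Thus any exact skew part can be matched, and Theorem 4 then matches the symmetric part.

(b) Take a chart in which the density is $|dx|$. By a partition of unity, choose a torsion-free connection that preserves the density and equals (17), with $\varphi_i=x^{i-1}$, near the origin. Apply Theorem 4 with $h=0$, $k=1$ and $K$ a small closed ball about the origin.

The new connection is Ricci-flat and preserves the density. At the origin its curvature matrices $R(\partial_{i-1},\partial_i)$ are trace-free and close to (18). They still generate $\mathfrak{sl}(n,\mathbb R)$, since this is an open condition.

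(c) Let $\nabla$ be the connection from (b) and $g$ its Riemann extension. Then $g$ is Ricci-flat and locally of the form (15). Along the zero section, the Levi-Civita connection of $g$ is $\nabla\oplus\nabla^*$ on $TM\oplus T^*M$. So the holonomy algebra contains the block-diagonal $\mathfrak{sl}(n,\mathbb R)$.

For $Y_1,Y_2,Y_3$ tangent to the zero section and $\xi$ vertical,
$$g\big(R^g(Y_1,\xi)Y_2,Y_3\big)=g\big(R^g(Y_2,Y_3)Y_1,\xi\big)=\xi\big(R^\nabla(Y_2,Y_3)Y_1\big).$$
The right side is not identically zero. The zero section is totally null, so some $R^g(Y_1,\xi)$ is not block-diagonal. Hence the holonomy algebra contains a nonzero element of $\Lambda^2\mathbb R^n$. This module is irreducible under $\mathfrak{sl}(n,\mathbb R)$, so the algebra contains all of it. $\square$

The bound $n\ge3$ is sharp. On a surface a Ricci-flat torsion-free connection is flat, and a closed surface with such a connection has Euler characteristic zero [21]. So in dimension four, the only closed bases for which (16) is solvable are the torus and the Klein bottle. From dimension six on, every base is possible.
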